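\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bt}{\bar\theta}
\newcommand{\bp}{\bar\pi}
\newcommand{\bZ}{\bar Z}
\newcommand{\br}{\bar\varrho}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tp}{\tilde\pi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
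\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\tS}{\mathbb{S}}

\begin{document}

\title{Scale interactions in a rotating atmosphere without a lid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Charney's three-dimensional quasi-geostrophic system from the equations of a compressible gas with variable potential temperature. The gas is held on flat ground by gravity alone and is bounded above by vacuum. The Mach, Rossby and Froude numbers equal a small parameter $\ep$, and the viscosity vanishes at an arbitrary rate or is absent. For ill-prepared data, every dissipative weak solution converges strongly, locally in space, for as long as the quasi-geostrophic solution stays smooth. The result covers all adiabatic exponents $1<\gamma\le2$ and all smooth stable stratifications satisfying one non-resonance condition, which is also shown to be necessary. We construct solutions of both the primitive and the limit problem.
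\end{abstract}

\tableofcontents

\section{Introduction}

The large-scale weather of the middle latitudes is described, to leading order, by the quasi-geostrophic system of Charney \cite{Cha}. We obtain it as a singular limit of the scaled \emph{compressible Navier--Stokes system} for the \emph{density} $\vr$, the \emph{potential temperature} $\theta$ and the \emph{velocity} $\vu$ of a rotating gas:
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad \partial_t(\vr\theta)+\Div(\vr\theta\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac{1}{\rm Ro}\vr\,\ez\times\vu+\frac{1}{{\rm Ma}^2}\nabla(\vr\theta)^\gamma
=\frac1{\rm Re}\Div\tS(\nabla\vu)-\frac1{{\rm Fr}^2}\vr\,\ez,\label{i2}
\end{gather}
where $\tS(\nabla\vu)=\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I$; see Klein \cite{Kle}. The gas moves in the half-space
\[
\Omega=\{x=(x_h,z)\ :\ x_h\in\R^2,\ z>0\}
\]
and slips freely on the ground $z=0$. Only gravity confines it from above.

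Four characteristic numbers appear:
\begin{itemize}
\item Ro \dotfill Rossby number
\item Ma \dotfill Mach number
\item Fr \dotfill Froude number
\item Re \dotfill Reynolds number
\end{itemize}
We take ${\rm Ro}={\rm Ma}={\rm Fr}=\ep\to0$ and $1/{\rm Re}=\mu_\ep\to0$. The Euler system, $\mu_\ep=0$, is allowed. Earlier work deals with parts of this problem.

\begin{itemize}
\item \textsc{Rotating barotropic fluids.} Feireisl, Gallagher and Novotn\'y \cite{FGN} studied ${\rm Ro}={\rm Ma}\to0$ between two plates. Feireisl and Novotn\'y \cite{FN}, whose paper is our starting point, added the inviscid limit for ill-prepared data and weak gravity. Strong solutions of the Euler system are treated by Fujii, Li and Mu \cite{FLM}. Gravity with ${\rm Fr}=\ep$ was included, for well-prepared data, by Feireisl, Lu and Novotn\'y \cite{FLN} and by Bocchi, Fanelli and Prange \cite{BFP}. A barotropic fluid has no buoyancy, and all these limits are planar.

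\item \textsc{Stratified fluids.} The three-dimensional quasi-geostrophic system has been derived from the Boussinesq equations; see Bourgeois and Beale \cite{BB}, Desjardins and Grenier \cite{DG}, Charve \cite{Chv}, and Bardos, Liu and Titi \cite{BLT}. In that model, sound waves and the decay of the density with height are discarded in advance. For (\ref{i1}), (\ref{i2}) without rotation and with nearly constant $\theta$, the anelastic limit is due to Feireisl, Klein, Novotn\'y and Zatorska \cite{FKNZ}.

\item \textsc{Vacuum boundaries.} A gas held by gravity meets the vacuum along a free surface, where the square of the sound speed vanishes linearly. Smooth local solutions of this ``physical vacuum'' problem were constructed, at a fixed Mach number, by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}. The low Mach and Froude number limit was studied in one space dimension by Ou \cite{Ou}.
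\end{itemize}

Here rotation, compressibility, buoyancy and the vacuum boundary act together, at infinite Reynolds number. We perturb a static atmosphere $[\br(z),\bt(z)]$ that fills the layer $\Sigma=\R^2\times(0,1)$, with squared buoyancy frequency $N^2=\bt'/\bt>0$. The data are \emph{ill-prepared}: the velocity is of order one, the thermodynamic perturbations are of order $\ep$, and no balance between them is assumed. We show that $\vu\to\vv=[\nabla_h^\perp\Psi,0]$, where $\nabla_h^\perp=[-\partial_1'',\partial_1]$ is understood as $[-\partial_{x_2},\partial_{x_1}]$ and
\begin{equation}\label{i3}
\begin{aligned}
(\partial_t+\vv\cdot\nabla_h)\Big(\Delta_h\Psi+\frac1{\br}\,\partial_z\Big(\frac{\br}{N^2}\,\partial_z\Psi\Big)\Big)&=0&&\text{in }\Sigma,\\
(\partial_t+\vv\cdot\nabla_h)\big(\partial_z\Psi-N^2\Psi\big)&=0&&\text{at }z=0.
\end{aligned}
\end{equation}
The subscript $h$ refers to the horizontal variables. This is Charney's system with its non-Boussinesq terms. No condition is imposed at the top, where $\br$ vanishes and the regularity of $\Psi$ replaces a boundary condition. To our knowledge, (\ref{i3}) has not been justified before in the presence of a vacuum boundary.

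As in Masmoudi \cite{Mas} and in \cite{FN}, we combine a relative entropy inequality (cf.\ \cite{FJN}) with the dispersion of fast waves. Three difficulties have to be overcome.

First, the energy does not control the perturbation of $\theta$. We add to it a Casimir functional fitted to $\bt$, which gives the available energy of Andrews \cite{And}. An entropy Casimir was used for (\ref{i1}), (\ref{i2}) in \cite{LS}.

Second, the free surface moves, and the test density is not smooth across it. We write the inequality in the dual variables, the Exner function and the potential temperature, which extend smoothly into the vacuum. The extension leaves errors of order $1/\ep$, and these are absorbed by the potential energy of the mass lying above the surface. For relative entropies with vacuum at a fixed Mach number, see \cite{GJW}.

Third, the acoustic-gravity-inertial waves obey a system with variable, degenerate coefficients and no explicit dispersion relation. We show that its vertical modes are complete, and that its non-zero frequencies always depend on the horizontal wave number unless $N$ equals the Coriolis frequency on an interval.

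We do not treat heat conduction, no-slip boundary conditions or a vanishing aspect ratio.

Section \ref{m} defines the solutions and states the results. Section \ref{r} contains the relative entropy inequality, Section \ref{d} the analysis of the waves, and Section \ref{c} the proof of convergence. The solutions of both problems are constructed in Section \ref{e}.

\section{Preliminaries, main results}\label{m}

Fix $1<\gamma\le2$, write $Z=\vr\theta$, and set
\[
P(Z)=\frac{Z^\gamma}{\gamma-1},\qquad \cZ(\pi)=\Big(\frac{\gamma-1}{\gamma}\,\pi_+\Big)^{\frac1{\gamma-1}},\qquad
P^*(\pi)=\sup_{Z\ge0}\big(Z\pi-P(Z)\big)=\cZ(\pi)^\gamma .
\]
Here $\pi_\pm=\max\{\pm\pi,0\}$. The dual variable $\pi\in\R$ is the Exner function, and its negative values describe vacuum. We have $(P^*)'=\cZ$, and $\cZ$ is Lipschitz on every half-line $(-\infty,M]$.

Let
\begin{equation}\label{m1}
\bt\in C^\infty[0,1],\qquad \bt>0,\qquad \bt'>0 .
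\end{equation}
We extend $\bt$, once and for all, to a smooth diffeomorphism of $\R$ onto $(0,\infty)$. The static state is
\[
\bp(z)=\int_z^1\frac{dz'}{\bt(z')},\qquad \bZ=\cZ(\bp),\qquad \br=\bZ/\bt .
\]
It satisfies $\partial_z\bZ^\gamma=-\br$, and $\br=0$ for $z\ge1$. We use the abbreviations
\[
\alpha=\frac1{\gamma-1}\ge1,\qquad k=(\gamma-1)\bp,\qquad \sigma=\frac{\bt^2}{\bt'},\qquad W=\cZ'(\bp).
\]
For $z<1$ we have $W=\bZ/k\approx(1-z)^{\alpha-1}$, $\br\approx(1-z)^\alpha$, and $W^{-1}\partial_z(\bZ f)=k\partial_zf-f/\bt$.

Define $F\in C^\infty(0,\infty)$ by $F(\bt(z))=-z-\bt(z)\bp(z)$. Then
\begin{equation}\label{m2}
F'(\bt)=-\bp,\qquad F(\bt)-\bt F'(\bt)=-z,\qquad F''(\bt)=1/(\bt\bt')>0 .
\end{equation}
The following two quantities are non-negative:
\[
P(Z|\tp)=P(Z)-Z\tp+P^*(\tp),\qquad F(\theta|\tth)=F(\theta)-F(\tth)-F'(\tth)(\theta-\tth).
\]
To a perturbation $X=[s,\vt,\vU]$ we attach $\tp=\bp+\ep s$, $\tth=\bt+\ep\vt$, and the \emph{relative entropy}
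\[
\cE(\vr,\theta,\vu\,|\,X)=\int_\Omega\Big[\frac12\vr|\vu-\vU|^2+\frac1{\ep^2}\Big(P(Z|\tp)+\vr F(\theta|\tth)\Big)\Big]dx .
\]
For $X=0$ the expression in round brackets equals $P(Z)+\vr z+\vr F(\theta)+\bZ^\gamma$. Up to a fixed function, this is the sum of the internal energy, the potential energy and the Casimir $\vr F(\theta)$.

We consider the initial data
\begin{equation}\label{m3}
\theta_0=\bt+\ep\vt_{0,\ep},\qquad \vr_0\theta_0=\cZ(\bp+\ep s_{0,\ep}),\qquad \vu(0)=\vu_{0,\ep},
\end{equation}
where
\begin{equation}\label{m4}
\begin{gathered}
s_{0,\ep},\ \vt_{0,\ep}\ \text{ are bounded in }L^\infty(\Omega),\\
[s_{0,\ep},\vt_{0,\ep},\vu_{0,\ep}]\to X_0=[s_0,\vt_0,\vu_0]\ \text{ in }L^2(\Omega).
\end{gathered}
\end{equation}
Thus the initial free surface may be displaced by $O(\ep)$, and it need not be regular. Throughout, $\ep$ is small.

We call $[\vr,\theta,\vu]$ a \emph{dissipative solution} (cf.\ \cite{AFN}) if there is a defect $\fR$, a weakly-(*) measurable and bounded function of time with values in the finite matrix-valued measures on $\overline\Omega$, such that the following hold for a.a.\ $\tau\in(0,T)$.
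\begin{itemize}
\item We have $\vr\ge0$ and $\bt(-1)\le\theta\le\bt(2)$. If $\mu_\ep>0$, then $\nabla\vu\in L^2((0,T)\times\Omega)$ and $u_3|_{z=0}=0$.
\item For $R=\vr$ and $R=Z$, and all $\varphi\in C^\infty_c([0,T]\times\overline\Omega)$,
\begin{equation}\label{m5}
\Big[\int_\Omega R\varphi\,dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega R\,(\partial_t\varphi+\vu\cdot\nabla\varphi)\,dx\,dt .
\end{equation}
\item For all $\boldsymbol\varphi\in C^\infty_c([0,T]\times\overline\Omega;\R^3)$ with $\varphi_3|_{z=0}=0$,
\begin{multline}\label{m6}
\Big[\int_\Omega\vr\vu\cdot\boldsymbol\varphi\,dx\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(\vr\vu\cdot(\partial_t\boldsymbol\varphi+\vu\cdot\nabla\boldsymbol\varphi)-\frac1\ep\vr(\ez\times\vu)\cdot\boldsymbol\varphi\\
+\frac1{\ep^2}\big(Z^\gamma\Div\boldsymbol\varphi-\vr\varphi_3\big)-\mu_\ep\tS(\nabla\vu):\nabla\boldsymbol\varphi\Big)dx\,dt+\int_0^\tau\!\!\int_{\overline\Omega}\nabla\boldsymbol\varphi:d\fR\,dt .
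\end{multline}
\item The energy inequality holds:
\begin{equation}\label{m7}
\big[\cE(\vr,\theta,\vu\,|\,0)\big]_0^\tau+\frac13|\fR(\tau)|(\overline\Omega)+\mu_\ep\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vu\,dx\,dt\le0 .
\end{equation}
\end{itemize}
The values at $t=0$ are those given by (\ref{m3}). Finite energy weak solutions correspond to $\fR=0$. In bounded domains without rotation, such solutions are known to exist for $\gamma>3/2$ \cite{Mal}. Allowing a defect covers air ($\gamma=7/5$) and the Euler system as well.

\begin{Proposition}\label{Pm1}
If $\mu_\ep=0$, or if $\mu_\ep>0$ and $\gamma>6/5$, then the data (\ref{m3}), (\ref{m4}) give rise to a dissipative solution on any time interval $(0,T)$.
\end{Proposition}

\subsection{Limit system}

It is convenient to use $\psi=\Psi/\bt$. Set
\begin{gather*}
\cG\psi=\big[\psi,\ \bt^2\partial_z\psi,\ \vv\big],\qquad \vv=[\bt\,\nabla_h^\perp\psi,0],\qquad D=\partial_t+\vv\cdot\nabla_h,\\
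\cA\psi=k\big(\bt\Delta_h\psi+\partial_z(\sigma\partial_z\psi)\big)-\frac\sigma{\bt}\,\partial_z\psi-\psi .
\end{gather*}
For $z<1$, a direct computation gives $\cA\psi=k\big(\Delta_h\Psi+\br^{-1}\partial_z(\br N^{-2}\partial_z\Psi)\big)$. Hence (\ref{i3}) reads
\begin{equation}\label{m8}
D\cA\psi=0\ \text{ in }\Sigma,\qquad D\partial_z\psi=0\ \text{ at }z=0,\qquad\psi(0)=\psi_0 .
\end{equation}
We write $H^\infty=\bigcap_mW^{m,2}$.

\begin{Proposition}\label{Pm2}
For $\psi_0\in H^\infty(\Sigma)$, problem (\ref{m8}) has a unique solution $\psi\in C^\infty([0,T^*);H^\infty(\Sigma))$ on a maximal interval, with $T^*>0$. If $\partial_z\psi_0=0$ at $z=0$ and $\partial_z(\bt\psi_0)=0$ at $z=1$, then $T^*=\infty$.
\end{Proposition}

The last two conditions say that the ground and the free surface are isentropic, as in \cite{BB}. We extend $\psi$ smoothly to $\Omega$ so that it vanishes for $z\ge2$.

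\subsection{Main result}

Let $H$ be the Hilbert space of triples $X=[s,\vt,\vV]$ on $\Sigma$ with
\[
\|X\|_H^2=\int_\Sigma\Big(W|s|^2+\frac{\br}{\bt\bt'}|\vt|^2+\br|\vV|^2\Big)dx<\infty .
\]
The \emph{balanced states} form the closed subspace $\cN=\{\cG\phi:\cG\phi\in H\}$. The non-resonance condition is
\begin{equation}\label{m9}
\text{there is no open interval in $(0,1)$ on which }N^2\equiv1 .
\end{equation}

\begin{Theorem}\label{Tm1}
Let $1<\gamma\le2$ and $0\le\mu_\ep\to0$, and let $\bt$ satisfy (\ref{m1}) and (\ref{m9}). Let the data satisfy (\ref{m3}), (\ref{m4}). Suppose that the orthogonal projection of $X_0|_\Sigma$ onto $\cN$ is $\cG\psi_0$ with $\psi_0\in H^\infty(\Sigma)$. Let $\psi$ solve (\ref{m8}), and let $T<T^*$.

Then any family $[\vr_\ep,\theta_\ep,\vu_\ep]$ of dissipative solutions satisfies
\begin{equation}\label{m10}
\operatorname*{ess\,sup}_{\tau_0<t<T}\int_K\Big[\vr_\ep|\vu_\ep-\vv|^2+\vr_\ep\Big|\frac{\theta_\ep-\bt}\ep-\bt^2\partial_z\psi\Big|^2+\frac1{\ep^2}P(\vr_\ep\theta_\ep\,|\,\bp+\ep\psi)\Big]dx\to0
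\end{equation}
for every $\tau_0\in(0,T)$ and every compact $K\subset\overline\Omega$. Moreover, no energy is lost in the limit:
\begin{equation}\label{m11}
\operatorname*{ess\,sup}_{0<t<T}|\fR_\ep(t)|(\overline\Omega)+\mu_\ep\int_0^T\!\!\int_\Omega\tS(\nabla\vu_\ep):\nabla\vu_\ep\,dx\,dt\to0 .
\end{equation}

Conversely, if (\ref{m9}) fails, there are smooth data with $\psi_0=0$ for which no family of dissipative solutions satisfies (\ref{m10}) for all $\tau_0$ and $K$, however small $T$ is.
\end{Theorem}

The set $K$ may cross the free surface. By (\ref{r1}) below, the last term in (\ref{m10}) gives $(\vr_\ep\theta_\ep-\bZ)/\ep\to W\psi$ in $L^\infty(\tau_0,T;L^1(K))$.

The unbalanced part of $X_0$ is only required to be square integrable. If $X_0|_\Sigma\in H^\infty(\Sigma)$, the hypothesis on $\psi_0$ holds automatically. Indeed, by Lemma \ref{Le1} the problem
\[
\cA\psi_0=k\Big(\curl_h[\vu_0]_h+\partial_z\frac{\vt_0}{\bt'}\Big)-\frac{\vt_0}{\bt\bt'}-s_0,\qquad \bt^2\partial_z\psi_0=\vt_0\ \text{ at }z=0,
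\]
has a solution in $H^\infty(\Sigma)$, and integration by parts shows that $X_0-\cG\psi_0\perp\cN$.

\section{Relative entropy, uniform bounds}\label{r}

We record two properties of $P(\cdot|\cdot)$. Let $\tp$ be bounded above, let $\tilde Z=\cZ(\tp)$, and let $|\eta|\le1$. Since $P(Z|\tp+\eta)\ge0$ and $\cZ$ is Lipschitz,
\begin{equation}\label{r1}
|Z-\tilde Z|\,|\eta|\le P(Z|\tp)+C\eta^2,\qquad P(Z|\tp+\eta)\le2P(Z|\tp)+C\eta^2 .
\end{equation}
In particular, $Z\le C+P(Z|\tp)$. Next, $\tilde Z=P^*(\tp)=0$ where $\tp<0$, and therefore
\begin{equation}\label{r2}
|Z-\tilde Z|\,\tp_-=Z\tp_-\le P(Z|\tp).
\end{equation}

\subsection{Relative entropy inequality}

A \emph{test function} is a triple $X=[s,\vt,\vU]\in C^1([0,T];H^\infty(\Omega))$ that vanishes for $z\ge2$ and satisfies $U_3|_{z=0}=0$ and $\bt(-1)\le\tth\le\bt(3)$ for $z\le2$. With $\tilde D=\partial_t+\vU\cdot\nabla$, its \emph{residual} $\mathbf r=[r_1,r_2,\mathbf r_3]$ is
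\[
r_1=\frac{\tilde D\tp+(\gamma-1)\tp\Div\vU}\ep,\qquad r_2=\frac{\tilde D\tth}\ep,\qquad
\mathbf r_3=\tilde D\vU+\frac{\ez\times\vU}\ep+\frac{\tth\nabla\tp+\ez}{\ep^2}.
\]
Equivalently,
\begin{equation}\label{r3}
\mathbf r=\partial_tX+\ep^{-1}\cB X+\cQ(X,X),
\end{equation}
where $\cB$ is the linear operator and $\cQ$ the bilinear operator given by
\begin{align*}
\cB X&=\big[k\Div\vU-U_3/\bt,\ \ \bt'U_3,\ \ \ez\times\vU+\bt\nabla s-(\vt/\bt)\,\ez\big],\\
\cQ(X,X)&=\big[\vU\cdot\nabla s+(\gamma-1)s\Div\vU,\ \ \vU\cdot\nabla\vt,\ \ \vU\cdot\nabla\vU+\vt\nabla s\big].
\end{align*}
All coefficients are smooth across $z=1$.

\begin{Lemma}\label{Lr1}
Let $\vw=\vu-\vU$ and $B=\tp+F'(\tth)$. Every dissipative solution and every test function satisfy, for a.a.\ $\tau$,
\begin{align}
&\big[\cE(\vr,\theta,\vu\,|\,X)\big]_0^\tau+\frac13|\fR(\tau)|(\overline\Omega)+\mu_\ep\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vw+\int_0^\tau\!\!\int_{\overline\Omega}\nabla\vU:d\fR\notag\\
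&\quad\le-\int_0^\tau\!\!\int_\Omega\Big(\vr(\vw\cdot\nabla\vU)\cdot\vw+\frac{\gamma-1}{\ep^2}P(Z|\tp)\Div\vU+\frac1{\ep^2}\vr(\theta-\tth)\,\vw\cdot\nabla B\Big)\label{r4}\\
&\qquad-\int_0^\tau\!\!\int_\Omega\Big(\frac{Z-\tilde Z}\ep\,r_1+\vr F''(\tth)\frac{\theta-\tth}\ep\,r_2+\vr\vw\cdot\mathbf r_3\Big).\notag
\end{align}
\end{Lemma}

\begin{proof}
Suppose first that $X$ is smooth and compactly supported. By (\ref{m2}), so are $B$ and $A=z+F(\tth)-\tth F'(\tth)$. We have
\[
\cE(\cdot|X)=\cE(\cdot|0)+\int_\Omega\Big(\frac12\vr|\vU|^2-\vr\vu\cdot\vU\Big)+\frac1{\ep^2}\int_\Omega\Big(P^*(\tp)-P^*(\bp)-\vr A-ZB\Big).
\]
We use (\ref{m7}) for the first term. For the second, (\ref{m5}) and (\ref{m6}) give the viscous and defect terms, together with the time integral of
\[
-\int_\Omega\vr\vw\cdot\big(\tilde D\vU+\ep^{-1}\ez\times\vU+\vw\cdot\nabla\vU\big)-\frac1{\ep^2}\int_\Omega\big(Z^\gamma\Div\vU-\vr U_3\big).
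\]
For the third we use (\ref{m5}) and the identities
\[
dA+\theta\,dB=dz+\theta\,d\tp+(\theta-\tth)F''(\tth)\,d\tth=dz+\tth\,d\tp+(\theta-\tth)\,dB .
\]
Applying the first along $\tilde D$ and the second along $\vw\cdot\nabla$, we get
\[
\frac d{dt}\int_\Omega(\vr A+ZB)=\int_\Omega\Big(\vr U_3+Z\tilde D\tp+\vr F''(\tth)(\theta-\tth)\tilde D\tth+\vr\vw\cdot\big(\ez+\tth\nabla\tp+(\theta-\tth)\nabla B\big)\Big).
\]
Since $U_3=0$ on the ground,
\[
\frac d{dt}\int_\Omega\big(P^*(\tp)-P^*(\bp)\big)=\int_\Omega\big(\tilde Z\tilde D\tp+P^*(\tp)\Div\vU\big).
\]
We add these relations and insert
\[
Z^\gamma-P^*(\tp)=(\gamma-1)\big(P(Z|\tp)+(Z-\tilde Z)\tp\big),
\]
which holds for both signs of $\tp$. This gives (\ref{r4}). The general case follows by smoothing in $t$ and cutting off in $x_h$, since (\ref{r1}) makes every term of (\ref{r4}) continuous with respect to $X\in C^1([0,T];W^{3,2}(\Omega))$.
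\end{proof}

\subsection{A stability estimate}

The next lemma admits residuals of order $1/\ep$ in the region where the test function describes vacuum.

\begin{Lemma}\label{Lr2}
Let $X$ be a test function with
\begin{equation}\label{r5}
|\mathbf r|\le h(t,x)+\ep^{-1}g(t)\,\tp_-,\qquad \ep\big(|s|+|\vt|+h\big)\le1,
\end{equation}
where $g,h\ge0$. Set $L(t)=1+g(t)+\|X(t)\|_{W^{1,\infty}(\Omega)}$. Then, for a.a.\ $\tau$,
\begin{multline}\label{r6}
\cE(\cdot|X)(\tau)+\frac13|\fR(\tau)|(\overline\Omega)+\frac{\mu_\ep}2\int_0^\tau\!\!\int_\Omega\tS(\nabla\vu):\nabla\vu\\
\le\Big(\cE(\cdot|X)(0)+C\int_0^\tau\big(\|h\|_{L^2}^2+\mu_\ep\|\nabla\vU\|_{L^2}^2\big)dt\Big)\exp\Big(C\int_0^\tau L\,dt\Big),
\end{multline}
where $C$ depends only on $\gamma$ and $\bt$.
\end{Lemma}

\begin{proof}
The integrands on the right of (\ref{r4}) vanish for $z\ge2$. For $z\le2$ we have $F(\theta|\tth)\approx|\theta-\tth|^2$, $\vr\approx Z$ and $\tp_-\le C$. Since $\bp+F'(\bt)=0$, we also have $|\nabla B|\le C\ep L$. Hence the first spatial integral on the right of (\ref{r4}) is at most $CL\cE$, where $\cE=\cE(\cdot|X)$. The term with $\nabla\vU:d\fR$ is at most $CL|\fR|(\overline\Omega)$. Moreover,
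\[
\tS(\nabla\vu):\nabla\vw\ge\tfrac12\tS(\nabla\vu):\nabla\vu-C|\nabla\vU|^2 .
\]
By (\ref{r1}) with $\eta=\ep h$, and by (\ref{r2}),
\[
\ep^{-1}|Z-\tilde Z|\,|r_1|\le(1+g)\,\ep^{-2}P(Z|\tp)+Ch^2 .
\]
By Young's inequality, the terms with $r_2$ and $\mathbf r_3$ are at most
\[
C(1+g)\cE+C\int_{\{z<2\}}\big(\vr h^2+g\,\ep^{-2}\vr\,\tp_-^2\big)dx .
\]
Finally, $\vr h^2\le Ch^2+C\ep^{-2}P(Z|\tp)$, while $\vr\tp_-^2\le CP(Z|\tp)$ by (\ref{r2}). Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Uniform bounds}

By (\ref{m4}) and (\ref{m7}), the quantity $\cE(\vr_\ep,\theta_\ep,\vu_\ep|0)$ is bounded uniformly in $t$ and $\ep$. Using (\ref{r1}) with $\eta=\ep$, and the identity $\bt(\vr-\br)=Z-\bZ-\vr(\theta-\bt)$, we obtain
\begin{equation}\label{r7}
\operatorname*{ess\,sup}_{0<t<T}\|\vr_\ep-\br\|_{L^1(K)}\le C_K\,\ep\qquad\text{for every compact }K\subset\overline\Omega .
\end{equation}

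\section{Dispersive estimates}\label{d}

On the fast time scale $\tau=t/\ep$, the waves solve
\begin{equation}\label{d1}
\partial_\tau X+\cB X=0\ \text{ in }\Sigma,\qquad V_3|_{z=0}=0,\qquad X=[s,\vt,\vV].
\end{equation}

\subsection{The wave propagator}

After the Fourier transform in $x_h$, the equation $\cB(\xi)X=i\lambda X$ reads
\begin{equation}\label{d2}
\begin{aligned}
W^{-1}(\bZ V_3)'+ik\,\xi\cdot\vV_h&=i\lambda s,&\qquad \bt'V_3&=i\lambda\vt,\\
\vV_h^\perp+i\bt s\,\xi&=i\lambda\vV_h,&\bt s'-\vt/\bt&=i\lambda V_3,
\end{aligned}
\end{equation}
where $[a_1,a_2]^\perp=[-a_2,a_1]$. We work in the space of complex profiles on $(0,1)$ with the weights of $H$.

Let $d:L^2(W\,dz)\to L^2(\br\,dz)$, $ds=\bt s'$, be defined on its maximal domain. If $V_3$ lies in the domain of $d^*$, then $d^*V_3=-W^{-1}(\bZ V_3)'$, and $\bZ V_3$ is absolutely continuous on $[0,1]$ and vanishes at both ends. We write $\cB(\xi)=\cB_0+\mathcal C(\xi)$, where
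\begin{align*}
\cB_0X&=\big[-d^*V_3,\ 0,\ (\vV_h^\perp,\ ds)\big],\\
\mathcal C(\xi)X&=\big[ik\,\xi\cdot\vV_h,\ \bt'V_3,\ (i\bt s\,\xi,\ -\vt/\bt)\big].
\end{align*}
The operator $\cB_0$ is skew-adjoint, and $\mathcal C(\xi)$ is bounded and skew-symmetric. Thus $\cB(\xi)$ is skew-adjoint on the domain of $\cB_0$.

\begin{Lemma}\label{Ld1}
Outside $\{0,\pm i\}$, the spectrum of $\cB(\xi)$ consists of isolated eigenvalues of finite multiplicity. In particular, the eigenvectors of $\cB(\xi)$ are complete.
\end{Lemma}

\begin{proof}
With $y=1-z$, Hardy's inequality gives
\[
\int_0^1y^{\alpha-3/2}|s|^2\,dz\le C\int_0^1\big(y^\alpha|s'|^2+y^{\alpha-1}|s|^2\big)dz .
\]
Hence the domain of $d$ is compactly embedded in $L^2(W\,dz)$. Since $d^*$ is injective, the block of $\cB_0$ acting on $[s,V_3]$ has compact resolvent. The block acting on $[\vt,\vV_h]$ is bounded, with spectrum $\{0,\pm i\}$.

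The operator $\mathcal C(\xi)$ exchanges the two blocks, so $(\cB_0-1)^{-1}\mathcal C(\xi)(\cB_0-1)^{-1}$ is compact. By the resolvent identity, so is $(\cB(\xi)-1)^{-1}-(\cB_0-1)^{-1}$. Weyl's theorem gives the first claim. The second follows because the spectrum is countable.
\end{proof}

\subsection{Spectral analysis}

Changing the variable of integration to $\bp$, we find
\[
\cM f(z):=\frac1{\bZ(z)}\int_z^1Wf\,dz'=\alpha\int_0^1\nu^{\alpha-1}(\bt f)\big(\bp^{-1}(\nu\bp(z))\big)\,d\nu .
\]
Thus $\cM$ is bounded on every $C^l[0,1]$, and $|\cM f(z)|\le C\sup_{[z,1]}|f|$. Consequently, for smooth $c_1,c_2,f$, the Volterra problem
\begin{equation}\label{d3}
s'=c_1\cM[c_2s+f],\qquad s(1)\ \text{given},
\end{equation}
has a unique continuous solution, obtained by successive approximations. This solution is smooth on $[0,1]$. It depends smoothly, or holomorphically, on parameters whenever the coefficients do.

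\begin{Lemma}\label{Ld2}
Let $\xi\ne0$, and let $\lambda\in\R\setminus\{0,\pm1\}$.
\begin{itemize}
\item[(i)] If $i\lambda$ is an eigenvalue of $\cB(\xi)$, it is simple. Its eigenvector can be written as $E(\lambda,\xi,z)$, where $E$ is smooth for $\lambda\notin\{0,\pm1\}$, $\xi\in\R^2$, $z\in[0,1]$.
\item[(ii)] For fixed $\lambda$, the set of $|\xi|$ for which $i\lambda$ is an eigenvalue contains no interval.
\item[(iii)] Under (\ref{m9}), $\pm i$ are not eigenvalues of $\cB(\xi)$.
\item[(iv)] Every element of the kernel of $\cB(\xi)$ has the form $[s,\bt^2s',(i\bt s\,\xi^\perp,0)]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Put $\bZ V_3=i\lambda Y$ and $\kappa=|\xi|^2/(\lambda^2-1)$. Then (\ref{d2}) is equivalent to
\begin{equation}\label{d4}
\vV_h=\bt s\,\frac{\lambda\xi-i\xi^\perp}{\lambda^2-1},\qquad \vt=\bt'\,\frac Y{\bZ},
\end{equation}
\begin{equation}\label{d5}
Y'=W(1-\kappa k\bt)s,\qquad s'=\frac{N^2-\lambda^2}{\bt\bZ}\,Y .
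\end{equation}
By (\ref{d3}), system (\ref{d5}) has a solution $[s_*,Y_*]$ with $s_*(1)=1$ and $Y_*=-\bZ\cM[(1-\kappa k\bt)s_*]$. Both $s_*$ and $Y_*/\bZ$ are smooth on $[0,1]$ and entire in $(\lambda,\kappa)$. Let $E$ be the corresponding vector $[s,\vt,\vV]$.

For any eigenvector, the Wronskian $sY_*-s_*Y$ is constant. As $z\to1$ we have $Y\to0$. Also $|sY_*|\le C(1-z)^\alpha|s|\to0$ along a sequence, because $s\in L^2(W\,dz)$. Hence the Wronskian vanishes, the eigenvector is a multiple of $E$, and $Y_*(0)=0$.

(ii) Otherwise the entire function $\kappa\mapsto Y_*(0)$ vanishes identically. Take $\kappa=i$. From (\ref{d5}),
\[
\operatorname{Im}\,(Y_*\overline{s_*})'=-Wk\bt\,|s_*|^2 .
\]
Since $Y_*(0)=Y_*(1)=0$, integration gives $s_*\equiv0$. This contradicts $s_*(1)=1$.

(iii) Consider (\ref{d2}) with $\lambda=\pm1$. The horizontal equation implies $\bt s\,(\lambda\xi-i\xi^\perp)=0$, so $s=0$. The two equations on the right then give $(N^2-1)V_3=0$. As $V_3$ is continuous on $(0,1)$, condition (\ref{m9}) forces $V_3=0$, and hence $\vt=0$. Finally, $\xi\cdot\vV_h=0$ and $\vV_h^\perp=i\lambda\vV_h$ yield $\vV_h=0$.

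(iv) This is (\ref{d2}) with $\lambda=0$.
\end{proof}

\subsection{Decay estimates}

Up to unitary equivalence, $\cB(\xi)$ depends only on $|\xi|$, and it does so through a bounded perturbation linear in $|\xi|$. By analytic perturbation theory \cite[Chapter VII]{Kat}, each isolated simple eigenvalue continues locally as a real-analytic branch $i\lambda(|\xi|)$, and there is no other spectrum nearby. Hence countably many branches, defined on open intervals of $(0,\infty)$, contain all eigenvalues other than $0,\pm i$. By Lemma \ref{Ld2}(ii), no branch is constant, so the zeros of $\lambda'$ are isolated.

We extend $E$ smoothly in $z$ so that it vanishes for $z\ge2$. A \emph{wave packet} is a function
\begin{equation}\label{d6}
X(\tau,x)=\int_{\R^2}e^{i\xi\cdot x_h-i\tau\lambda(|\xi|)}\chi(\xi)\,E(\lambda(|\xi|),\xi,z)\,d\xi ,
\end{equation}
where $\lambda$ is one of the branches, and $\chi$ is smooth with compact support in the set where $\lambda(|\xi|)$ is defined and $\lambda'(|\xi|)\ne0$. Every wave packet solves (\ref{d1}). Any derivative $\partial X$ in $(\tau,x)$, of any order, satisfies
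\begin{equation}\label{d7}
\|\partial X(\tau)\|_{L^2(\Omega)}\le C,\qquad\|\partial X(\tau)\|_{L^\infty(\Omega)}\le C(1+\tau)^{-1/4}\qquad\text{for }\tau\ge0 .
\end{equation}
The first bound is Plancherel's identity. For the second we follow the usual argument for radial phases (cf.\ \cite{GPW}), in polar coordinates and for $\tau\ge1$. If $|x_h|\ge\tau^{1/2}$, stationary phase bounds the angular integral by $C|x_h|^{-1/2}$. If $|x_h|\le\tau^{1/2}$, one integration by parts in $|\xi|$ gives $C(1+|x_h|)/\tau$.

\subsection{Initial data decomposition}

\begin{Proposition}\label{Pd1}
Assume (\ref{m9}). For every real $X\in\cN^\perp$ and every $\delta>0$, there is a real finite sum $X^w$ of wave packets and their complex conjugates such that $\|X-X^w(0)\|_H\le\delta$.
\end{Proposition}

\begin{proof}
Let $X'$, in the complexification of $H$, be orthogonal to all wave packets at $\tau=0$. The function $\chi$ is arbitrary and there are countably many branches. So, for a.a.\ $\xi$, the profile $\widehat{X'}(\xi)$ is orthogonal to all eigenvectors of $\cB(\xi)$ with eigenvalue outside $\{0,\pm i\}$. By Lemmas \ref{Ld1} and \ref{Ld2}(iii), it lies in the kernel. By Lemma \ref{Ld2}(iv), $X'$ is balanced. Hence the closed span of the wave packets contains $\cN^\perp$. It remains to take real parts.
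\end{proof}

\section{Convergence}\label{c}

We now prove Theorem \ref{Tm1}. Fix $\delta>0$, and apply Proposition \ref{Pd1} to $X_0-\cG\psi_0$ to obtain $X^w$. Constants $C$ are independent of $\ep$ and $\delta$; constants $C_\delta$ may depend on $\delta$.

\subsection{The test function}

Let $X^0=\cG\psi=[\psi,\vt^0,\vv]$, so that $\cB X^0=0$ in all of $\Omega$. Define the horizontal field $\mathbf f=D\vv+\vt^0\nabla_h\psi$ and the corrector
\[
X^1=\Big[0,\ \ \bt\vt^0\partial_z\psi,\ \ \big(\mathbf f^\perp,\ -D\vt^0/\bt'\big)\Big].
\]
By (\ref{m8}), its vertical velocity vanishes on the ground. We claim that
\begin{equation}\label{c1}
\partial_tX^0+\cQ(X^0,X^0)+\cB X^1=[-D\cA\psi,\,0,\,0]\qquad\text{in }\Omega .
\end{equation}
The second and third components vanish by construction. For the first, we use $\Div\vv=0$ and $\partial_z\vv=\bt'\nabla_h^\perp\psi+\bt^{-1}\nabla_h^\perp\vt^0$ to compute
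\begin{align*}
\Div_h\mathbf f^\perp&=-D(\bt\Delta_h\psi)-\nabla_h^\perp\vt^0\cdot\nabla_h\psi,\\
\partial_z\big(D\vt^0/\bt'\big)&=D\partial_z(\sigma\partial_z\psi)+\nabla_h^\perp\psi\cdot\nabla_h\vt^0 .
\end{align*}
The two Jacobians cancel in the divergence of the velocity of $X^1$. The first component is therefore
\[
D\psi-kD\big(\bt\Delta_h\psi+\partial_z(\sigma\partial_z\psi)\big)+\frac\sigma{\bt}D\partial_z\psi=-D\cA\psi ,
\]
which proves (\ref{c1}).

We apply Lemma \ref{Lr2} with
\[
X_\ep(t)=X^0(t)+X^w(t/\ep)+\ep X^1(t),
\]
which is a test function for small $\ep$. Set $\omega_\ep(t)=\ep+(1+t/\ep)^{-1/4}$. Then $\omega_\ep\to0$ in $L^2(0,T)$, and uniformly on $[\tau_0,T]$. By (\ref{d7}),
\begin{equation}\label{c2}
\|X_\ep(t)-X^0(t)\|_{W^{1,\infty}(\Omega)}\le C_\delta\,\omega_\ep(t),\qquad\|X_\ep(t)\|_{W^{1,2}(\Omega)}\le C_\delta .
\end{equation}

\subsection{Initial data}

The initial densities are uniformly bounded and converge uniformly to $\br$. Also,
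\[
P(\cZ(\pi_1)|\pi_2)=P^*(\pi_2)-P^*(\pi_1)-\cZ(\pi_1)(\pi_2-\pi_1).
\]
If $s_\ep$ denotes the first component of $X_\ep$, it follows that
\[
\ep^{-2}P\big(\vr_0\theta_0\,|\,\bp+\ep s_\ep(0)\big)\le\frac12\sup_{|\eta|\le C_\delta\ep}\cZ'(\bp+\eta)\;|s_{0,\ep}-s_\ep(0)|^2 .
\]
The supremum is bounded, and it tends to $W$ for $z<1$ and to $0$ for $z>1$. By (\ref{m4}) and dominated convergence,
\begin{equation}\label{c3}
\limsup_{\ep\to0}\cE(\vr_\ep,\theta_\ep,\vu_\ep|X_\ep)(0)\le C\|X_0-\cG\psi_0-X^w(0)\|_H^2\le C\delta^2 .
\end{equation}

\subsection{Estimating the remaining terms}

By (\ref{r3}) and (\ref{c1}), the residual of $X_\ep$ is $\mathbf r=\mathbf r'+\mathbf r''$, where
\begin{align*}
\mathbf r'&=\cQ(X^0,X^w)+\cQ(X^w,X^0+X^w)+\ep\big(\partial_tX^1+\cQ(X^1,X_\ep)+\cQ(X^0+X^w,X^1)\big),\\
\mathbf r''&=\ep^{-1}(\partial_\tau X^w+\cB X^w)(t/\ep)+[-D\cA\psi,\,0,\,0].
\end{align*}

\medskip\noindent{\bf Step 1: Interactions.}
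Each term of $\mathbf r'$ contains a factor $\ep$ or a factor $X^w$. Estimating the latter in $W^{1,\infty}$ by (\ref{d7}), we get
\[
\|\mathbf r'(t)\|_{L^2\cap L^\infty(\Omega)}\le C_\delta\,\omega_\ep(t).
\]

\medskip\noindent{\bf Step 2: The vacuum region.}
By (\ref{d1}) and (\ref{m8}), $\mathbf r''$ vanishes for $z\le1$. It is smooth and vanishes for $z\ge2$. Hence
\[
|\mathbf r''|\le\ep^{-1}(z-1)_+\,G(t,x_h),\qquad G=\ep\sup_z|\partial_z\mathbf r''| ,
\]
where $\|G(t)\|_{L^\infty(\R^2)}\le C_\delta\,\omega_\ep(t)$ and $\|G(t)\|_{L^2(\R^2)}\le C_\delta$ by (\ref{d7}).

Since $\bp(z)\le-(z-1)/\bt(2)$ on $[1,2]$, there is a constant $M_\delta$ such that
\[
\tp_-\ge\frac{z-1}{2\bt(2)}\qquad\text{for }1+M_\delta\ep\le z\le2 .
\]
In this region $|\mathbf r''|\le\ep^{-1}C_\delta\,\omega_\ep\tp_-$. In the remaining strip $1<z<1+M_\delta\ep$, the function $\mathbf r''$ is bounded by $M_\delta G$, and its $L^2$ norm is at most $C_\delta\sqrt\ep$.

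\medskip\noindent{\bf Step 3: Conclusion.}
Steps 1 and 2 show that (\ref{r5}) holds for small $\ep$, with
\[
g=C_\delta\,\omega_\ep,\qquad\|h\|_{L^\infty}\le C_\delta,\qquad\|h(t)\|_{L^2}\le C_\delta\big(\omega_\ep(t)+\sqrt\ep\big).
\]
By (\ref{c2}), $L\le C+C_\delta\,\omega_\ep$. Thus $\limsup_{\ep\to0}\int_0^TL\,dt$ is bounded \emph{independently of} $\delta$. By (\ref{c3}) and $\mu_\ep\to0$, the left-hand side of (\ref{r6}) is at most $C\delta^2+o(1)$, uniformly in $\tau$. As $\delta$ is arbitrary, this proves (\ref{m11}).

By (\ref{c2}), $X_\ep-X^0\to0$ uniformly on $[\tau_0,T]\times\Omega$. Using (\ref{r7}) and the second inequality in (\ref{r1}), we see that the integral in (\ref{m10}) is at most
\[
C_K\,\cE(\vr_\ep,\theta_\ep,\vu_\ep|X_\ep)(t)+o(1).
\]
Letting first $\ep\to0$ and then $\delta\to0$, we obtain (\ref{m10}).

\subsection{Necessity of the non-resonance condition}

Suppose that $N^2\equiv1$ on an open interval $I\subset(0,1)$. Take non-zero functions $f\in C^\infty_c(I)$ and $\chi\in C^\infty_c(\R^2\setminus\{0\})$, and define $X_*$ by
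\[
\widehat{X_*}=\chi(\xi)\Big[0,\ \ -i\bt'f,\ \ \Big(\frac{i(\bZ f)'}{\bZ|\xi|^2}(\xi-i\xi^\perp),\ f\Big)\Big].
\]
This satisfies (\ref{d2}) with $\lambda=1$. Therefore $X(\tau)=\operatorname{Re}(e^{-i\tau}X_*)=[0,\vt,\vV]$ is a periodic solution of (\ref{d1}), with constant non-zero norm in $H$, and $X(0)\perp\cN$.

Take $X(0)$ as the initial perturbation for every $\ep$, so that $\psi=0$. The test function $X(t/\ep)$ has the residual $\cQ(X,X)$, which is bounded in $L^2\cap L^\infty$. The initial relative entropy is zero. Lemma \ref{Lr2} gives $\cE(\cdot|X(t/\ep))(t)\le Ct$ for $t\le1$.

Suppose that (\ref{m10}) held for all $\tau_0$ and $K$. For a large compact $K$ and for a.a.\ small $t>0$, along a sequence $\ep\to0$, the bound (\ref{r7}) and the triangle inequality would give
\[
0<c\le\int_K\vr_\ep\big(|\vV|^2+\vt^2\big)(t/\ep)\,dx\le Ct+o(1).
\]
This is impossible for small $t$. The proof of Theorem \ref{Tm1} is complete.

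\section{Existence of solutions}\label{e}

\subsection{The limit system}

Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks in $x_h$.

\begin{Lemma}\label{Le1}
For $Q\in H^\infty(\Sigma)$ and $b\in H^\infty(\R^2)$, there is a unique $\psi\in H^\infty(\Sigma)$ with $\cA\psi=Q$ and $\partial_z\psi|_{z=0}=b$. It satisfies
\begin{gather}
\sup_z\|\Delta_j\psi\|_{L^2(\R^2)}\le C2^{-j}\Big(\sup_z\|\Delta_jQ\|_{L^2(\R^2)}+\|\Delta_jb\|_{L^2(\R^2)}\Big),\label{e1}\\
\sigma\partial_z\psi=-\cM\big[Q+\psi-k\bt\Delta_h\psi\big].\label{e2}
\end{gather}
\end{Lemma}

\begin{proof}
For smooth $\psi$, the equation $\cA\psi=Q$ is equivalent to (\ref{e2}). For each frequency $\xi$, this is a problem of type (\ref{d3}). The homogeneous solution equal to $1$ at $z=1$ is positive and strictly decreasing, so there is exactly one way to meet the condition at $z=0$. This defines $\Delta_j\psi\in C^\infty([0,1];L^2(\R^2))$.

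Let $\cA_\kappa$, $\kappa\ge0$, denote $\cA$ with $\Delta_h$ replaced by $-\kappa$. We use the following \emph{maximum principle}: if $g'(0)\ge0$ and $\cA_\kappa g\ge0$ wherever $g>0$, then $g\le0$. Indeed, at a positive maximum with $z<1$ we have $g'=0$ and $g''\le0$, while at $z=1$ we have $k=0$ and $g'\ge0$. In both cases $\cA_\kappa g<0$.

Let $\ell=2^{j-1}$ for $j\ge0$, and $\ell=0$ for $j=-1$. Wherever the function $\Gamma(z)=\|\Delta_j\psi(\cdot,z)\|_{L^2}$ is positive, it is smooth and satisfies
\[
\cA_{\ell^2}\Gamma\ge-\|\Delta_jQ\|_{L^2},\qquad\text{and, at }z=0,\qquad \Gamma'\ge-\|\Delta_jb\|_{L^2}.
\]
To prove (\ref{e1}), it therefore suffices to find a barrier $g$ with
\[
-\cA_{\ell^2}g\ge1,\qquad -g'(0)\ge1,\qquad 0<g\le C2^{-j}.
\]
For bounded $\ell$, take $g=a+1-z$ with $a$ large. For large $\ell$, choose $m\ge1$ so that $\bt\ge\sigma/m^2+|\sigma'|/m$ on $[0,1]$, and take
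\[
g=\ell^{-1}\Big(a+a\,e^{-\ell(1-z)/m}+2m\,e^{-\ell z/m}\Big).
\]
Then
\[
-\cA_{\ell^2}g\ge a\,k\bt\ell+\frac\sigma{\bt}\,g'\ge c\,a\big(\ell(1-z)+e^{-\ell(1-z)/m}\big)-C\ge1
\]
for $a$ large and independent of $\ell$. Also $-g'(0)=2-(a/m)e^{-\ell/m}\ge1$ for large $\ell$. This proves (\ref{e1}). The vertical derivatives are then estimated one after another by (\ref{e2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pm2}]
Write $\|\cdot\|_p$ for the supremum over $z$ of the $B^p_{2,\infty}(\R^2)$ norm. In (\ref{m8}), the functions $Q=\cA\psi$ and $b=\partial_z\psi|_{z=0}$ are transported, level by level, by a solenoidal horizontal field $\vv$. By (\ref{e1}),
\[
\|\vv\|_p\le C(\|Q\|_p+\|b\|_p).
\]
We use the standard estimate \cite[Chapters 2, 3]{BCD} for $\partial_tf+\vv\cdot\nabla_hf=f_1$ and $p>2$:
\begin{equation}\label{e3}
\|f(t)\|_p\le\|f(0)\|_p+C\int_0^t\big(\|f_1\|_p+\|\nabla_h\vv\|_{L^\infty}\|f\|_p+\|\nabla_hf\|_{L^\infty}\|\vv\|_p\big)dt' .
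\end{equation}
For $p=3/2$, the last two terms may be replaced by $\|\vv\|_3\|f\|_{3/2}$.

Iterate by transporting the data $[Q_0,b_0]$ with the velocity of the previous iterate. On a short time interval, the iterates are bounded in $\|\cdot\|_3$, and they contract in the algebra norm $\|\cdot\|_{3/2}$. By (\ref{e3}), which is then linear, they are bounded in every $\|\cdot\|_p$ on the same interval.

The equation for $\partial_z^lQ$ has a source made of the terms $\partial_z^i\vv\cdot\nabla_h\partial_z^{l-i}Q$, $1\le i\le l$. By (\ref{e2}), these are controlled in every $\|\cdot\|_p$ by vertical derivatives of $Q$ of order less than $l$. Induction on $l$ gives a solution in $H^\infty(\Sigma)$, and the equations give its time derivatives. The contraction estimate yields uniqueness. By (\ref{e3}), the solution continues as long as $\nabla_h\vv$, $\nabla_hQ$ and $\nabla_hb$ stay bounded.

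Under the additional hypotheses, $b\equiv0$ and $Q|_{z=1}\equiv0$. Then $q=Q/(k\bt)$ is smooth and is transported by $\vv$. We have $\hat\psi=-R(|\xi|^2)\hat q$, where $g=R(\kappa)q$ solves $-\cA_\kappa g=k\bt q$ with $g'(0)=0$. Comparison with constants shows that $R(\kappa)$ has norm at most $1/\kappa$ on $C[0,1]$. The resolvent identity $R'=-R^2$ gives $\|R^{(l)}(\kappa)\|\le l!\,\kappa^{-1-l}$.

Hence the operator-valued multiplier $\xi\otimes\xi\,R(|\xi|^2)$, localized to $|\xi|\approx2^j$, has an integrable kernel, with a bound independent of $j\ge0$. Therefore
\[
\|\Delta_j\nabla_h\vv\|_{L^\infty}\le C\min\big\{\|q\|_{L^\infty},\ 2^{-j}\|\nabla_hq\|_{L^\infty}\big\}.
\]
The block $j=-1$ is controlled by the conserved quantity $\sup_z\|Q\|_{L^2(\R^2)}$. Summing over $j$, we get
\[
\|\nabla_h\vv\|_{L^\infty}\le C\log\big(e+\|\nabla_hq\|_{L^\infty}\big).
\]
Since $\|\nabla_hq(t)\|_{L^\infty}\le C\exp\int_0^t\|\nabla_h\vv\|_{L^\infty}dt'$, both quantities stay bounded on bounded time intervals. Thus $T^*=\infty$.
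\end{proof}

\subsection{The primitive system}

\begin{proof}[Proof of Proposition \ref{Pm1}]
We adapt the Galerkin construction of \cite{AFN}. Fix $\ep$. Let $\mathcal Y$ be the space of fields in $C^\infty_c(\overline\Omega;\R^3)$ that are tangent to the ground. Choose increasing finite-dimensional subspaces $\mathcal Y_n$ such that each element of $\mathcal Y$ is a $C^1$ limit of elements of $\bigcup_n\mathcal Y_n$ supported in a common compact set.

We look for $\vu_n\in C^1([0,T];\mathcal Y_n)$, with $\vu_n(0)\to\vu_{0,\ep}$ in $L^2$. The functions $\vr_n$ and $Z_n=\vr_n\theta_n$ solve (\ref{i1}) along the flow $\Phi_n$ of $\vu_n$. We require (\ref{m6}) for time-independent $\boldsymbol\varphi\in\mathcal Y_n$, with $\fR=0$, and with $(\vr_n+1/n)\vu_n$ in place of $\vr_n\vu_n$ on the left-hand side.

We write the integrals containing $\vr_n$ and $Z_n$ in Lagrangian coordinates. The problem then becomes an ordinary differential equation for $(\Phi_n-{\rm Id},\vu_n)\in C^1\times\mathcal Y_n$, with an invertible mass matrix and a locally Lipschitz right-hand side. Since $\theta_n$ is transported, its range is preserved and the Casimir is conserved. Testing with $\vu_n$ gives (\ref{m7}) as an equality, with $\fR=0$ and with $\|\vu_n\|_{L^2}^2/(2n)$ added to the energy. Hence the solution is global.

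Along a subsequence, $\vr_n$, $Z_n$ and $\mathbf m_n=\vr_n\vu_n$ converge weakly and locally, uniformly in time, to limits $\vr$, $Z$, $\mathbf m$, while $\vu_n/n\to0$. Set $\theta=Z/\vr$ and $\vu=\mathbf m/\vr$ on $\{\vr>0\}$. If $\mu_\ep>0$, we use the identity
\[
\int_\Omega\tS(\nabla\vu_n):\nabla\vu_n=\int_\Omega\Big(|\nabla\vu_n|^2+\frac13(\Div\vu_n)^2\Big).
\]
It shows that $\nabla\vu_n$ is bounded in $L^2$, and $\vu_n$ in $L^2(0,T;L^6)$. For $\gamma>6/5$, the densities converge strongly in $C([0,T];W^{-1,2}_{\rm loc})$. So the weak limit $\vu$ of $\vu_n$ satisfies $\mathbf m=\vr\vu$, and we take it as the velocity.

Define
\[
\fR=\operatorname*{weak\text{-}(*)\,lim}_{n\to\infty}\Big(\frac{\mathbf m_n\otimes\mathbf m_n}{\vr_n}+\frac{Z_n^\gamma}{\ep^2}\,\mathbb I\Big)-\Big(\vr\vu\otimes\vu+\frac{Z^\gamma}{\ep^2}\,\mathbb I\Big).
\]
Then (\ref{m5}) and (\ref{m6}) hold. By convexity, $\fR$ is positive semi-definite. Since $\gamma\le2$, its trace is at most three times the defect of the kinetic and internal energies. The remaining part of the energy density, $\ep^{-2}\big(\vr F(Z/\vr)+\vr z+\bZ^\gamma\big)$, is convex in $(\vr,Z)$. Lower semicontinuity now gives (\ref{m7}).
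\end{proof}

\end{document}
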